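\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\RNa}{\mathrm{RN}_{\mathrm{app}}}

\begin{document}

\title[Non-sensitive systems and difference quotients]
{Hereditarily non-sensitive systems and difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Megrelishvili proved that a compact metric $G$-system is
representable on an Asplund space (RN) iff it is hereditarily
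non-sensitive (HNS) iff it is hereditarily almost equicontinuous (HAE).
They also proved that an arbitrary compact $G$-system is HNS iff it is
RN-approximable. We give a short self-contained proof of both statements,
for every topological group $G$. The Davis--Figiel--Johnson--Pe{\l}czy\'nski
factorization is replaced by one formula: the representing space is the
uniform closure of a space of difference quotients on a subsystem of
$X\times X\times[0,1]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our purpose is to give an elementary proof of the theorem of Glasner and
Megrelishvili that links non-sensitivity with Banach space geometry. For
compact metric systems, with any topological acting group $G$, it states
that
$$
\mathrm{RN}=\mathrm{HAE}=\mathrm{HNS}
$$
\cite[Theorem 9.14]{GM}. For general compact systems it states that
$\mathrm{HNS}=\RNa$ \cite[Theorem 9.9]{GM}. We prove all the equivalences
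listed in these two theorems. Beyond basic general topology we use only
the theorems of Baire, Hahn--Banach and Riesz, and Zorn's lemma.

The difficulty lies in producing an Asplund space from a non-sensitive
system. Here is the construction for a metric system $(X,d)$. Put
$d_G(x,y)=\sup_g d(gx,gy)$ and consider the compact $G$-system
$$
K=\{(x,y,t)\in X\times X\times[0,1]:\ d_G(x,y)\le t^2\}.
$$
Let $V$ be the closure in $C(K)$ of the functions
$$
(x,y,t)\mapsto f(x)+\frac{f(y)-f(x)}{t},
$$
where $f\in C(X)$ is $d_G$-Lipschitz. Evaluation at $(x,x,0)$ embeds $X$
in $V^*$. The formula shows that this embedding is continuous from $d_G$
to the norm, and that the span of its image contains the evaluation at
every point of $K$. For an HNS system $(X,d_G)$ is separable, so these
evaluations form a separable set. By the Riesz theorem $V^*$ is then
separable.

Let us compare this with the earlier proofs. In \cite{GM} the Banach space
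is taken from Megrelishvili \cite[Section 7]{M1}, who adapted Stegall's
version \cite{St} of the factorization of Davis, Figiel, Johnson and
Pe{\l}czy\'nski \cite{D}. The later treatments \cite{GM2,GM3} and
\cite[Chapter 8]{M3} rest on the same factorization. One starts with an
invariant absolutely convex set $W\subset C(X)$, renorms $C(X)$ by the
gauges of the sets $2^nW+2^{-n}B_{C(X)}$, and takes the diagonal of the
$\ell_2$-sum of these spaces. One then has to show that
\begin{enumerate}
\item[(a)] separability passes from $X$ to the measures on $X$;
\item[(b)] the unit ball of the new space inherits the smallness of $W$;
\item[(c)] the measures on $X$ are norm dense in the new dual;
\item[(d)] the action is strongly continuous in the new norm.
\end{enumerate}
We keep the short argument behind (a), as Lemma \ref{l:riesz}, and need no
convex hulls, renormings or sums of spaces. Steps (b) and (c) are replaced
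by the identity \eqref{e:key}, which merely restates the definition of
$V$. Step (d) is automatic, because $V$ is an invariant subspace of $C(K)$
with the supremum norm. The factorization method has the advantage of
also treating reflexive and Rosenthal spaces, which we do not consider.

Several ingredients are borrowed. Up to an equivalent norm, $V$ is a space
of little H\"older functions. The idea of studying the dual of such a
space by means of difference quotients and the Riesz theorem is due to
de Leeuw \cite{dL}. The closest result on the Banach space side is Kalton's
\cite[Theorem 6.2]{K} (see also \cite[Section 3]{GPPR}). It obtains a
predual of a separable Lipschitz-free space from the little Lipschitz
functions that are continuous in an auxiliary compact topology. Continuous
Lipschitz functions with the \emph{Lipschitz} norm were used by Jayne,
Namioka and Rogers \cite{JNR}, and later in \cite[Lemma 7.8]{GM} and
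\cite{M2}, but that space need not be Asplund. Raja
\cite[Theorem 5.1]{R} showed that a closed subspace of $C(K)$ is Asplund if
its members are Lipschitz for a lower semicontinuous fragmenting metric.
None of these results is used below. Our contribution is the system $K$ and
the resulting proof of the representation theorem. The topological lemmas
are known, and we reprove them so that the whole argument can be read here.

Section \ref{s:back} fixes the terminology, and Section \ref{s:rep}
contains the construction. The metric theorem is proved in Section
\ref{s:metric}. In Section \ref{s:general} one further lemma, due to
Namioka, removes the metrizability assumption. Section \ref{s:ex} describes
$V$ in two simple cases.

\section{Dynamical background}\label{s:back}

Compact spaces are Hausdorff, Banach spaces are real, and $G$ is an
arbitrary topological group. A \emph{$G$-system} is a compact space $X$
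with a jointly continuous action of $G$. A \emph{subsystem} is a nonempty
closed invariant subset. For $f\in C(X)$ put $(fg)(x)=f(gx)$. This is a
right action by linear isometries, and by compactness of $X$ each orbit
map $g\mapsto fg$ is norm continuous.

Let $\mu$ be the uniformity of $X$. For a subgroup $H<G$, let $\mu_H$ be
the uniformity with the base
$$
[E]_H=\{(x,y):\ (gx,gy)\in E \text{ for all } g\in H\},\qquad E\in\mu .
$$
If $d$ is a compatible metric on $X$, then $\mu_G$ is the uniformity of
$d_G(x,y)=\sup_{g\in G}d(gx,gy)$. For a bounded set $F\subset C(X)$ put
$$
\rho_F(x,y)=\sup_{f\in F}|f(x)-f(y)|,
$$
and write $\rho_{S,f}=\rho_{fS}$ for $S\subset G$ and $f\in C(X)$. As
suprema of continuous functions, $d_G$ and $\rho_F$ are lower
semicontinuous on $X\times X$. The words ``open'' and ``closed'' for subsets
of $X$ always refer to the compact topology.

Let $\nu$ be any uniformity on the set $X$. A set $A$ is \emph{$E$-small}
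if $A\times A\subset E$. We say that $\nu$ \emph{fragments} $X$ if, for
every $E\in\nu$, every nonempty $A\subset X$ has a nonempty relatively open
$E$-small subset. It suffices to test closed sets $A$, since an open set
that meets $\overline A$ meets $A$. We call $\nu$ \emph{uniformly
Lindel\"of} if, for every $E\in\nu$, countably many $E$-small sets cover
$X$. These terms also apply to a pseudometric $\rho$. The second one then
means that $(X,\rho)$ is separable, and we call $\rho$ \emph{separable}.

\begin{defn}
Let $X$ be a $G$-system.
\begin{enumerate}
\item $X$ is \emph{non-sensitive} if for every $E\in\mu_G$ it has a
nonempty open $E$-small subset. It is \emph{HNS} if all its subsystems are
non-sensitive.
\item A \emph{point of equicontinuity} is a point that has an $E$-small
neighborhood for every $E\in\mu_G$. The system $X$ is \emph{HAE} if, for
every subsystem $Y$, the points of equicontinuity of $Y$ are dense in $Y$.
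\end{enumerate}
\end{defn}

\begin{defn}
Let $X$ be a $G$-system and $V$ a Banach space.
\begin{enumerate}
\item A \emph{representation} of $X$ on $V$ consists of a strongly
continuous co-homomorphism $h:G\to\Iso(V)$ into the linear isometry group,
written $h(g)v=vg$, and a bounded weak$^*$ continuous map $\al:X\to V^*$
such that $\langle v,\al(gx)\rangle=\langle vg,\al(x)\rangle$. It is
\emph{proper} if $\al$ is injective, and hence an embedding. The functions
$x\mapsto\langle v,\al(x)\rangle$, $v\in V$, are said to \emph{come from}
the representation.
\item $V$ is \emph{Asplund} if each of its separable closed subspaces has
a separable dual.
\item $X$ is \emph{RN} if it has a proper representation on an Asplund
space. It is $\RNa$ if it is isomorphic to a subsystem of a product of RN
systems.
\end{enumerate}
\end{defn}

The image $\al(X)$ of a representation on an Asplund space is an RN system
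under the dual action. Thus $X$ is $\RNa$ iff the functions coming from
such representations separate its points.

We record three simple facts. The first is \cite[Lemma 9.4.2]{GM}.

\begin{lem}\label{l:basic}
Let $X$ be a $G$-system.
\begin{enumerate}
\item $X$ is HNS iff $\mu_G$ fragments $X$.
\item Let $\Phi\subset C(X)$ separate points and let $H<G$. Then $\mu_H$
is uniformly Lindel\"of iff $\rho_{H,f}$ is separable for all $f\in\Phi$.
Likewise, $\mu_H$ fragments $X$ iff $\rho_{H,f}$ fragments $X$ for all
$f\in\Phi$.
\item If $f$ comes from a representation on an Asplund space, then
$\rho_{S,f}$ is separable for every countable $S\subset G$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The ``if'' part is immediate. Conversely, let $A\ne\emptyset$ and
$E\in\mu$. The subsystem $\overline{GA}$ has a nonempty relatively open
$[E]_G$-small subset $O$, and $O$ meets some $gA$. Then $A\cap g^{-1}O$ is
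nonempty, relatively open in $A$, and $[E]_G$-small.

2. The family $\Phi$ embeds $X$ in $\R^\Phi$. So the sets
$\{(x,y):|f(x)-f(y)|\le\eps\}$, with $f\in\Phi$ and $\eps>0$, form a subbase
of $\mu$, and the sets $\{\rho_{H,f}\le\eps\}$ form a subbase of $\mu_H$.
Both properties can be tested on a subbase. For the first, take the common
refinement of finitely many countable covers. For the second, shrink a
relatively open set finitely many times.

3. Let $f(x)=\langle v,\al(x)\rangle$, and let $W$ be the closed span of
$vS$. Then $W^*$ is separable and
$\rho_{S,f}(x,y)\le\|v\|\,\|\al(x)|_W-\al(y)|_W\|$.
\end{proof}

\section{Difference quotients and representations}\label{s:rep}

We start with a classical observation (compare \cite[Lemma 1.5.3]{F}).

\begin{lem}\label{l:riesz}
Let $K$ be compact, let $W$ be a closed subspace of $C(K)$, and let
$\ev_k\in W^*$ be the evaluation at $k\in K$. If $\{\ev_k:k\in K\}$ is norm
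separable, then so is $W^*$.
\end{lem}

\begin{proof}
Let $(\ev_{k_n})$ be a norm dense sequence of evaluations, and let
$\eps>0$. The sets
$$
\{k:\|\ev_k-\ev_{k_n}\|\le\eps\}
=\bigcap_{w\in W,\ \|w\|\le1}\{k:|w(k)-w(k_n)|\le\eps\}
$$
are closed and cover $K$. Remove from each its predecessors, to get a Borel
partition $(B_n)$ of $K$. By the Hahn--Banach and Riesz theorems, any
$\varphi\in W^*$ is given by a finite signed Borel measure $m$ on $K$. For
$w\in W$ with $\|w\|\le1$,
$$
\Big|\varphi(w)-\sum_n m(B_n)w(k_n)\Big|
\le\sum_n\int_{B_n}|w-w(k_n)|\,d|m|\le\eps\|m\|.
$$
So $\varphi$ is within $\eps\|m\|$ of the absolutely convergent sum
$\sum_n m(B_n)\ev_{k_n}$. As $\eps$ is arbitrary, the $\ev_{k_n}$ span a
dense subspace of $W^*$.
\end{proof}

The next theorem is the main step.

\begin{thm}\label{t:rep}
Let $\rho$ be a lower semicontinuous $G$-invariant pseudometric on a
$G$-system $X$. There is a representation $(h,\al)$ of $X$ on a Banach
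space $V$ with the following properties.
\begin{enumerate}
\item Every $\rho$-Lipschitz function $f\in C(X)$ comes from $(h,\al)$.
\item $\|\al(x)-\al(y)\|\le2\sqrt{\rho(x,y)}$ for all $x,y\in X$.
\item If $W$ is a closed subspace of $V$ and $\{\al(x)|_W:x\in X\}$ is norm
separable, then $W^*$ is separable.
\end{enumerate}
In particular, if $\rho$ is separable then $V^*$ is separable.
\end{thm}

\begin{proof}
By the assumptions on $\rho$, the set
$$
K=\{(x,y,t)\in X\times X\times[0,1]:\ \rho(x,y)\le t^2\}
$$
is closed and is invariant under $g(x,y,t)=(gx,gy,t)$. So it is a
$G$-system. For a $\rho$-Lipschitz $f\in C(X)$ define $\hat f:K\to\R$ by
$$
\hat f(x,y,0)=f(x),\qquad
\hat f(x,y,t)=f(x)+\frac{f(y)-f(x)}{t}\quad(t>0).
$$
If $c$ is a Lipschitz constant of $f$, the quotient has absolute value at
most $ct$ on $K$. Hence $\hat f$ is continuous.

Let $V$ be the closure in $C(K)$ of the linear space of all such $\hat f$.
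Since $\hat fg=\widehat{fg}$, the strongly continuous isometric action of
$G$ on $C(K)$ restricts to $V$. This defines $h$. Let $\ev_k\in V^*$ be the
evaluation at $k\in K$, and put
$$
\al(x)=\ev_{(x,x,0)} .
$$
The map $\al$ is weak$^*$ continuous and equivariant, and
$\|\al(x)\|\le1$. Moreover $\langle\hat f,\al(x)\rangle=f(x)$, which proves
assertion 1.

At the points of $K$ we have
\begin{equation}\label{e:key}
\ev_{(x,y,0)}=\al(x),\qquad
\ev_{(x,y,t)}=\al(x)+\frac{\al(y)-\al(x)}{t}\quad(t>0),
\end{equation}
because both sides agree on every $\hat f$.

Let $t>\sqrt{\rho(x,y)}$. If $t\le1$, then \eqref{e:key} gives
$$
\|\al(y)-\al(x)\|=t\,\|\ev_{(x,y,t)}-\al(x)\|\le2t,
$$
and if $t>1$ the bound $2t$ is trivial. This proves assertion 2.

By \eqref{e:key}, every $\ev_k|_W$ lies in the linear span of
$\{\al(x)|_W:x\in X\}$. So assertion 3 follows from Lemma \ref{l:riesz}.
For the last statement, combine assertions 2 and 3, with $W=V$.
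\end{proof}

\section{Metric HNS and HAE systems}\label{s:metric}

The following lemma is well known. We use the argument of
\cite[Proposition 2.5]{GMU}.

\begin{lem}\label{l:sep}
A pseudometric $\rho$ that fragments a compact metrizable space $Z$ is
separable.
\end{lem}

\begin{proof}
Fix $\eps>0$. Call a set \emph{good} if countably many sets of
$\rho$-diameter at most $\eps$ cover it. Since $Z$ is second countable, the
union $U$ of all good open sets is good. If $U\ne Z$, there is an open set
$O$ such that $O\setminus U$ is nonempty and has diameter at most $\eps$.
Then $O$ is good, so $O\subset U$, a contradiction. Thus $Z$ is good for
every $\eps$.
\end{proof}

\begin{thm}[{\cite[Theorem 9.14]{GM}}]\label{t:metric}
For a $G$-system $X$ with a compatible metric $d$, the following are
equivalent.
\begin{enumerate}
\item $X$ is RN.
\item $X$ is HAE.
\item Each subsystem of $X$ has a point of equicontinuity.
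\item $X$ is HNS.
\item $d_G$ fragments $X$.
\item $d_G$ is separable.
\item $\rho_{G,f}$ is separable for every $f\in C(X)$.
\end{enumerate}
When they hold, $X$ has a proper representation on a Banach space with
separable dual.
\end{thm}

\begin{proof}
$2\Rightarrow3\Rightarrow4$: By the definitions.

$4\Rightarrow5\Rightarrow6$: By Lemmas \ref{l:basic}.1 and \ref{l:sep}.

$6\Rightarrow2$: Let $Y$ be a subsystem and $n\ge1$. Countably many closed
sets of the form $\{y\in Y:d_G(y,z)\le1/n\}$ cover $Y$. By Baire's theorem
the union $U_n$ of their interiors in $Y$ is dense in $Y$, and so is
$\bigcap_nU_n$. Every point of this intersection is a point of
equicontinuity of $Y$.

$6\Leftrightarrow7$: By Lemma \ref{l:basic}.2 with $\Phi=C(X)$.

$6\Rightarrow1$: Apply Theorem \ref{t:rep} to $\rho=d_G$. Then $V^*$ is
separable, and so are its quotients. Hence $V$ is Asplund. The functions
$d(\cdot,z)$, $z\in X$, are continuous and $d_G$-Lipschitz, and they separate
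points. So the representation is proper.

$1\Rightarrow6$: Let $\Phi$ consist of the functions coming from a proper
representation on an Asplund space, and let $f\in\Phi$. Since $C(X)$ is
separable, there is a countable $S\subset G$ such that $fS$ is norm dense
in $fG$. Then $\rho_{G,f}=\rho_{S,f}$, which is separable by Lemma
\ref{l:basic}.3. As $\Phi$ separates points, Lemma \ref{l:basic}.2 applies.
\end{proof}

\section{Asplund functions and RN-approximable systems}\label{s:general}

Without metrizability, Lemma \ref{l:sep} is replaced by the following
criterion of Namioka \cite{N}. We include its standard proof.

\begin{lem}\label{l:nam}
Let $X$ be compact and let $F\subset C(X)$ be bounded. Then $\rho_F$
fragments $X$ iff $\rho_D$ is separable for every countable $D\subset F$.
\end{lem}

\begin{proof}
Suppose that $\rho_F$ fragments $X$, and let $D\subset F$ be countable.
Define $q:X\to\R^D$ by $q(x)=(f(x))_{f\in D}$. The space $Z=q(X)$ is compact
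and metrizable in the product topology, and $\rho_D$ is the pullback of the
supremum metric on $Z$. By Lemma \ref{l:sep} it suffices to show that this
metric fragments $Z$.

Let $A\subset Z$ be closed and nonempty, and let $\eps>0$. By compactness
and Zorn's lemma there is a minimal closed set $M\subset X$ with $q(M)=A$.
Choose a nonempty relatively open $O\subset M$ of $\rho_F$-diameter at most
$\eps$. The set $A\setminus q(M\setminus O)$ is relatively open in $A$, and
it is nonempty by minimality. It lies in $q(O)$, so its diameter is at most
$\eps$.

Now suppose that $\rho_F$ does not fragment $X$. There are $\eps>0$ and a
nonempty closed set $A$ whose nonempty relatively open subsets all have
$\rho_F$-diameter greater than $\eps$. Given such a subset $U$, some
$f\in F$ varies by more than $\eps$ on $U$. By continuity there are
nonempty relatively open $U_0,U_1\subset A$, with closures in $U$, such
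that
$$
|f(x)-f(y)|>\eps\qquad(x\in U_0,\ y\in U_1).
$$
Start with $U=A$ and iterate. This gives a dyadic tree of sets and uses a
countable set $D\subset F$ of functions. By compactness, the sets along
each branch have a common point. Points from distinct branches are at
$\rho_D$-distance greater than $\eps$, so $\rho_D$ is not separable.
\end{proof}

A topological group $H$ is \emph{uniformly Lindel\"of} if for each
neighborhood $U$ of its identity there is a countable $S\subset H$ with
$H=US$. The functions described in the next proposition are the
\emph{Asplund functions} of \cite{M1,GM}.

\begin{prop}\label{p:asp}
For a $G$-system $X$ and $f\in C(X)$, the following are equivalent.
\begin{enumerate}
\item $f$ comes from a representation on an Asplund space.
\item $\rho_{H,f}$ is separable for every countable $H<G$.
\item $\rho_{H,f}$ is separable for every uniformly Lindel\"of $H<G$.
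\item $\rho_{G,f}$ fragments $X$.
\end{enumerate}
\end{prop}

\begin{proof}
$1\Rightarrow2$: By Lemma \ref{l:basic}.3.

$2\Leftrightarrow3$: Countable groups are uniformly Lindel\"of. Conversely,
let $H$ be uniformly Lindel\"of and let $\eps>0$. Write $H=US$, where
$U=\{u\in H:\|fu-f\|<\eps\}$ and $S$ is countable. Then $fS$ is $\eps$-dense
in $fH$. So $fH$ is norm separable, and $\rho_{H,f}=\rho_{H_0,f}$ for some
countable $H_0<H$.

$2\Rightarrow4$: Apply Lemma \ref{l:nam} to $F=fG$, noting that a countable
subset of $G$ generates a countable subgroup.

$4\Rightarrow1$: Apply Theorem \ref{t:rep} to $\rho=\rho_{G,f}$. The function
$f$ is $\rho$-Lipschitz, so it comes from the representation. To see that
$V$ is Asplund, put
$$
F=\{\langle v,\al(\cdot)\rangle:\ v\in V,\ \|v\|\le1\}.
$$
By Theorem \ref{t:rep}.2 we have $\rho_F\le2\sqrt\rho$, so $\rho_F$
fragments $X$. Let $W$ be a separable closed subspace of $V$. A countable
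dense subset of its unit ball gives a countable $D\subset F$ with
$$
\rho_D(x,y)=\|\al(x)|_W-\al(y)|_W\|.
$$
This pseudometric is separable by Lemma \ref{l:nam}. Hence $W^*$ is
separable by Theorem \ref{t:rep}.3.
\end{proof}

\begin{thm}[{\cite[Theorem 9.9]{GM}}]\label{t:general}
For a $G$-system $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is $\RNa$.
\item $X$ is HNS.
\item $\mu_G$ fragments $X$.
\item $\mu_H$ is uniformly Lindel\"of for every countable $H<G$.
\item $\mu_H$ is uniformly Lindel\"of for every uniformly Lindel\"of $H<G$.
\end{enumerate}
\end{thm}

\begin{proof}
$2\Leftrightarrow3$ is Lemma \ref{l:basic}.1. Let $\Phi$ be the set of
Asplund functions on $X$. Condition 1 says that $\Phi$ separates points. By
Proposition \ref{p:asp} and Lemma \ref{l:basic}.2, this implies each of
conditions 3, 4 and 5. By the same two results, each of these conditions
implies that $\Phi=C(X)$, and hence implies condition 1.
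\end{proof}

\begin{remark}
Condition 3 appears in \cite{GM} in two wordings: the map $X\to C(G,X)$
that sends a point to its orbit map is fragmented, and the translations
$x\mapsto gx$ form a fragmented family. By definition, each of them says
that $\mu_G$ fragments $X$.
\end{remark}

\section{Two examples}\label{s:ex}

Let $[f]$ be the least constant $c$ such that
$|f(x)-f(y)|\le c\sqrt{\rho(x,y)}$ for all $x,y\in X$. The definition of
$\hat f$ and Theorem \ref{t:rep}.2 give
$$
\max\big(\|f\|_\infty,\tfrac12[f]\big)\le\|\hat f\|\le\|f\|_\infty+[f].
$$
Up to an equivalent norm, $V$ is therefore the completion of the continuous
$\rho$-Lipschitz functions in the H\"older norm of exponent $1/2$.

\begin{examples}\mbox{}
\begin{enumerate}
\item Let $X$ be a countable system, such as a countable subshift, and let
$\rho$ be the discrete $0$--$1$ metric. The points of $K$ are $(x,x,t)$ and
$(x,y,1)$, where $\hat f$ takes the values $f(x)$ and $f(y)$ respectively.
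So $V=C(X)$ isometrically and $V^*=\ell_1(X)$.

\item Let the circle act on itself by rotations, and let $\rho$ be the arc
length metric. Then $V$ is the classical little H\"older space of exponent
$1/2$. This example explains the square in the definition of $K$. The
condition $\rho(x,y)\le t$ would lead to the Lipschitz norm. In that norm
the Lipschitz functions do not form an Asplund space: they contain the
separable space $C^1$, on which the functionals $f\mapsto f'(z)$ form an
uncountable uniformly separated set.
\end{enumerate}
\end{examples}

\end{document}
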